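\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\epf}{\hspace*{\fill}\rule{1ex}{1.4ex}\medskip}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Res}{\operatorname{Res}_{z=0}}

\title{Ramanujan's Modulus 5 Identity, Virasoro Characters\\ and Zeros of Wronskians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent Milas extended Ramanujan's modulus 5 identity to all odd moduli by evaluating a determinant built from the derivatives of orders $0,\dots,k-1$ of the characters of the $(2,2k+1)$ minimal model. We evaluate this determinant for derivatives of arbitrary orders. For the orders $1,\dots,k$ we also locate all its zeros. This proves, for every $k$, a conjecture of Milas, Mortenson and Ono.
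\end{abstract}

\section{Introduction}

One of the formulas in Ramanujan's ``Lost Notebook'' (\cite{R}, p.~139) reads
\begin{equation}\label{ram}
1-5\sum_{n\ge1}\left(\frac n5\right)\frac{nq^n}{1-q^n}=\frac{(q;q)_\infty^5}{(q^5;q^5)_\infty}.
\end{equation}
Milas \cite{M1} recognized it as the evaluation of a Wronskian of Virasoro characters, and found an analogue for each odd modulus. Fix $k\ge2$ and put $N=2k+1$, $q=e^{2\pi i\tau}$, $D=q\frac d{dq}$. For $r=1,\dots,k$ let
$$A_r=\frac{(N-2r)^2}{8N}-\frac1{24}+\sum_{n\ge1,\ n\not\equiv0,\pm r\ ({\rm mod}\ N)}\frac{nq^n}{1-q^n}.$$
With the shifted Fa\`a di Bruno polynomials $\bar P_n(A)=(D+A)^n1$, set
$$\mathcal D(n_1,\dots,n_k)=\det\big(\bar P_{n_j}(A_r)\big)_{1\le j,r\le k}.$$
The main theorem of \cite{M1}, which is (\ref{ram}) when $k=2$, states that
\begin{equation}\label{milas}
\mathcal D(0,\dots,k-1)=\Pi_k:=\frac{\prod_{j=1}^{k-1}(2j)!}{(-2N)^{k(k-1)/2}}
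\left(\frac{(q;q)_\infty^N}{(q^N;q^N)_\infty}\right)^{k-1}.
\end{equation}

There are now versions of (\ref{milas}) for all minimal models \cite{M2} and for even moduli (see \cite{W}). The next determinant, $\mathcal D(1,\dots,k)$, is harder, because it has zeros in the upper half-plane. Milas, Mortenson and Ono \cite{MMO} proved that $\mathcal D(1,\dots,k)/\Pi_k$ is a modular form of weight $2k$ for $SL_2(\mathbb Z)$, and that it vanishes identically exactly when $k=6t^2-6t+1$ for an integer $t\ge2$. For the other $k$, write its normalization as
$$\mathcal F_k=1+O(q)=\Delta^mE_4^dE_6^{d'}\,\widetilde F_k(j(\tau)),\qquad 0\le d\le2,\quad 0\le d'\le1,$$
where $2k=12m+4d+6d'$ and $\widetilde F_k$ is a monic polynomial of degree $m$. They showed that for prime $N$ this polynomial gives the supersingular $j$-invariants other than $0,1728$ in characteristic $N$. They also conjectured that its roots are always simple, real and in $[0,1728]$.\footnote{The conjecture is announced for $\widetilde F_k$ in Section 1 of \cite{MMO}. Its statement in Section 6 there also includes the trivial factors coming from $E_4^dE_6^{d'}$, which have to be left out of the simplicity assertion, since $\mathcal F_4=E_4^2$.} The conjecture is discussed again in \cite{M3}. To our knowledge it has not been proved, even for large $k$.

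We obtain two results. First, for all nonnegative integers $n_1,\dots,n_k$,
$$\mathcal D(n_1,\dots,n_k)=\Pi_k\cdot\det(\Omega_{n_j,l}),$$
where the $\Omega_{n,l}$ are explicit quasimodular forms of level one. Moreover, with $s=\sqrt{N/3}$ and the Weierstrass function $\sigma$,
\begin{equation}\label{res}
\mathcal D(1,\dots,k)=\Pi_k\cdot\frac{(2k)!}{(8N)^k}\,R_k,\qquad
R_k=\Res\frac{\sigma(2sz)}{2\sigma(sz)\sigma(z)^N}
\end{equation}
(Theorem \ref{dets}). The second and main result is Theorem \ref{main}:
\begin{quote}
{\em For every $k\ge 2$ not of the form $6t^2-6t+1$, all roots of $\widetilde F_k$ are simple and lie in the open interval $(0,1728)$.}
\end{quote}
We also find the limiting distribution of the corresponding zeros on the unit circle. Unlike that of the Eisenstein series, it is not uniform.

Two ingredients come from earlier work. The differential operator used to prove (\ref{res}) is closely related to the operators in Zwegers' rank-crank type equations \cite{Z}. Bringmann, Creutzig and Rolen \cite{BCR} expressed such equations through Laurent coefficients of theta quotients, and we claim no novelty for that device. The plan of counting sign changes on the unit circle is due to Rankin and Swinnerton-Dyer \cite{RS}. Their argument rests on the lattice sum for the Eisenstein series, and so does not apply directly to Wronskians (cf.\ \cite{M3}). Our replacement for the lattice sum is an exact three-term formula, obtained by computing the residue (\ref{res}) along the Voronoi hexagon of the period lattice.

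Sections 2 and 3 treat the determinants. Section 4 gives the three-term formula, and Sections 5 and 6 estimate its terms for $k\ge18$. Section 7 deals with $k\le17$, and Section 8 finishes the proof. The decimal bounds below are values of explicit elementary functions, or of $\Gamma$, at specified points, rounded in the safe direction.

\section{Minimal models and theta functions}

The normalized irreducible characters of the $(2,N)$ minimal model are
$${\rm ch}_r=q^{\frac{(N-2r)^2}{8N}-\frac1{24}}\prod_{n\ge1,\ n\not\equiv0,\pm r\ ({\rm mod}\ N)}\frac1{1-q^n},\qquad r=1,\dots,k.$$
We use only these products. They give $\bar P_n(A_r)=D^n{\rm ch}_r/{\rm ch}_r$.

Let $\sigma$ and $\wp$ be the Weierstrass functions of the lattice $\Lambda=\pi\mathbb Z+\pi\tau\mathbb Z$. Recall the classical formulas
\begin{align}
\theta(z):=e^{-E_2z^2/6}\sigma(z)&=\sin z\prod_{n\ge1}\Big(1+\frac{4q^n\sin^2z}{(1-q^n)^2}\Big)\label{theta}\\
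&=z\exp\Big(\sum_{j\ge1}\frac{(-4)^jB_{2j}E_{2j}}{2j\,(2j)!}z^{2j}\Big),\label{exp}
\end{align}
where $B_{2j}$ are the Bernoulli numbers and $E_{2j}=1+O(q)$ the Eisenstein series. We have $\theta(z+\pi)=-\theta(z)$ and $\theta(z+\pi\tau)=-q^{-1/2}e^{-2iz}\theta(z)$.

Put $e_n=(n^2-1)/24$. All sums involving $e_n$ run over the positive integers $n$ prime to $6$. The quintuple product identity is
\begin{equation}\label{quint}
\frac{\theta(2z)}{2\theta(z)}=\frac1{(q;q)_\infty}\sum_n\Big(\frac{12}n\Big)q^{e_n}\cos nz.
\end{equation}
At $z=0$ it gives Euler's formula $\eta=\sum_n(\frac{12}n)q^{n^2/24}$.

Finally, let
$$\Theta_r(z)=\sum_{l\in\mathbb Z}(-1)^lq^{(2Nl+N-2r)^2/(8N)}\cos\big((2Nl+N-2r)z\big).$$
The triple product identity gives $\Theta_r(0)=\eta\,{\rm ch}_r$. Differentiating termwise,
\begin{equation}\label{heat}
\Theta_r^{(2j)}(0)=(-8N)^jD^j(\eta\,{\rm ch}_r).
\end{equation}
Shifting $l$ shows that $\Theta_r$ has the same multipliers under $\Lambda$ as $\theta^N$. Thus $\Theta_r/\theta^N$ is an odd elliptic function, whose poles lie in $\Lambda$ and have order at most $N$.

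\section{Differential equation and determinants}

For $0\le l\le k-1$ and $n\ge0$ define
$$f_l(z)=-\tfrac12\theta(z)^N\wp'(z)\wp(z)^{k-1-l}=z^{2l}+O(z^{2l+2}),$$
$$\Omega_{n,l}=\sum_{j=0}^n\binom nj(-8N)^{l-j}\,\frac{f_l^{(2j)}(0)}{(2l)!}\;\eta D^{n-j}(\eta^{-1}).$$
By (\ref{exp}) and the Laurent expansion of $\wp$, the function $\Omega_{n,l}$ lies in $\mathbb Q[E_2,E_4,E_6]$ and has weight $2(n-l)$. It is $0$ for $n<l$ and $1$ for $n=l$.

\begin{theorem}\label{dets}
For all $k\ge2$ and $n_1,\dots,n_k\ge0$,
$$\mathcal D(n_1,\dots,n_k)=\Pi_k\cdot\det(\Omega_{n_j,l})_{1\le j\le k,\ 0\le l\le k-1}.$$
Moreover (\ref{res}) holds, and $R_k$ is the coefficient of $z^{2k}$ in
$$\exp\Big(\sum_{j\ge2}\big((4^j-1)(N/3)^j-N\big)\frac{(-4)^jB_{2j}E_{2j}}{2j\,(2j)!}z^{2j}\Big).$$
\end{theorem}
{\em Proof:} The function $\Theta_r/\theta^N$ is $\wp'$ times a polynomial in $\wp$ of degree less than $k$. Hence $\Theta_r=\sum_lb_{lr}f_l$, with $b_{lr}$ independent of $z$. By (\ref{heat}) and the Leibniz rule,
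$$D^n{\rm ch}_r=\sum_{l=0}^{k-1}\Omega_{n,l}\,\frac{(2l)!\,b_{lr}}{(-8N)^l\eta}.$$
So $\mathcal D(n_1,\dots,n_k)$ equals $\det(\Omega_{n_j,l})$ times a factor independent of the $n_j$. For $n_j=j-1$ the matrix is unitriangular, and (\ref{milas}) shows that the factor is $\Pi_k$.

An elliptic function with only one pole modulo $\Lambda$ has residue zero there. By (\ref{heat}), every ${\rm ch}_r$ therefore solves
$$Lf:=\sum_{j=0}^k\frac{(-8N)^j}{(2j)!}\Big(\Res\frac{z^{2j}}{\theta(z)^N}\Big)\eta^{-1}D^j(\eta f)=0.$$
The leading coefficient of $L$ is $(-8N)^k/(2k)!$. By Euler's formula and (\ref{quint}), its constant coefficient is
\begin{equation}\label{g}
L1=\Res\, g(z),\qquad g(z)=\frac{\theta(2sz)}{2\theta(sz)\theta(z)^N}=\frac{\sigma(2sz)}{2\sigma(sz)\sigma(z)^N}.
\end{equation}
The last equality holds because $4s^2-s^2=N$. Using $L\,{\rm ch}_r=0$ to eliminate the last row of $\mathcal D(1,\dots,k)$ gives (\ref{res}). The final assertion follows from (\ref{exp}). \epf

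\section{A change of contour}

The number $s$ is an odd integer exactly when $k=6t^2-6t+1$. We exclude this case from now on, and put
$$a=\frac\pi2\,{\rm dist}(s,2\mathbb Z+1)\in(0,\pi/2],\qquad u_n=\frac{\sin na}{\sin a}.$$
For $n$ prime to $6$ we then have
\begin{equation}\label{cheb}
\Big(\frac{12}n\Big)\cos\frac{n\pi s}2=\Big(\frac n3\Big)u_n\cos\frac{\pi s}2 .
\end{equation}
Write $X=\sinh^2y$. By (\ref{theta}) and the triple product identity,
\begin{align}
C_q(y):=\frac{\theta(\pi/2+iy)}{\theta(\pi/2)}&=\cosh y\prod_{n\ge1}\Big(1+\frac{4q^nX}{(1+q^n)^2}\Big)\label{Cprod}\\
&=\frac{\sum_{l\ge0}q^{l(l+1)/2}\cosh((2l+1)y)}{\sum_{l\ge0}q^{l(l+1)/2}}.\label{Csum}
\end{align}
Let $Z=\int_0^\infty e^{-3w^2/2}\cosh w\,dw=e^{1/6}\sqrt{\pi/6}$, and define
$$K(q)=\frac{\theta(\pi/2)^{-N}}{(q;q)_\infty}=\frac1{(q;q)_\infty}\prod_{n\ge1}\Big(\frac{1-q^n}{1+q^n}\Big)^{2N},$$
$$M_n(q,h)=\frac1Z\int_0^{sh}\frac{\cosh nw}{C_q(w/s)^N}\,dw,\qquad
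S(q,h)=\sum_n\Big(\frac n3\Big)u_nq^{e_n}M_n(q,h).$$

We now restrict to the arc $\tau=e^{i\alpha}$, $\pi/3\le\alpha\le\pi/2$, and use the notation
$$x=\cos\alpha,\quad\delta=\alpha-\frac\pi3,\quad h=\frac\pi2\tan\frac\alpha2,\quad h'=\frac\pi2\cot\alpha,\quad p=e^{-\pi\cot(\alpha/2)}.$$
Thus $q=e^{-2\pi\sin\alpha}e^{2\pi ix}$, $\Im q\ge0$, and $|q|\le e^{-\pi\sqrt3}\le p\le e^{-\pi}$. Put
$$\Phi=k\alpha+\Im\log K(q),\qquad S=S(q,h),\qquad T=\frac{K(-p)\,S(-p,h')}{2(2-2x)^k|K(q)|},$$
where $\log K(0)=0$. The number $T$ is real.

\begin{lemma}\label{hex}
On the arc,
$$e^{ik\alpha}R_k(e^{i\alpha})=\frac{4Z\cos(\pi s/2)}{\pi s}\,|K(q)|\,\Big(\Re(e^{i\Phi}S)+(-1)^kT\Big).$$
\end{lemma}
{\em Proof:} The function (\ref{quint}) is entire, so $0$ is the only pole of $g$ in the Voronoi cell of $\Lambda$. We integrate $g$ around this cell. The triangle $0,1,\tau$ has no obtuse angle, so the sides of the cell are
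$$z=\pm\omega(\pi/2+iy),\quad|y|\le h_\omega,\qquad\omega\in\{1,\tau,\tau-1\}.$$
Here $h_\omega$ is $\pi/2$ times the cotangent of the angle of the triangle opposite to $\omega$. Thus $h_\omega=h,h,h'$, respectively. Opposite sides contribute equally, since $g$ is odd.

The expression of $g$ through $\sigma$ gives $g(\omega z;\Lambda)=\omega^{-N}g(z;\omega^{-1}\Lambda)$. The lattices $\omega^{-1}\Lambda$ have moduli $\tau$, $-\bar\tau$ and $1/(1-\tau)$, hence nomes $q_\omega=q,\bar q,-p$. Expand $g(\pi/2+iy;\omega^{-1}\Lambda)$ by (\ref{quint}), keep the part even in $y$, and use (\ref{cheb}). This yields
$$R_k=\frac{2Z\cos(\pi s/2)}{\pi s}\sum_\omega\omega^{-2k}K(q_\omega)S(q_\omega,h_\omega).$$
It remains to note that $(\tau-1)^2=-(2-2x)e^{i\alpha}$. \epf

We shall also use the expansion $\log K(q)=-\sum_{l\ge1}\kappa_lq^l$, where
$$\kappa_l=4N\sum_{d\mid l,\ d\ {\rm odd}}\frac1d-\sum_{d\mid l}\frac1d.$$
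It satisfies
\begin{equation}\label{kappa}
\kappa_1=8k+3,\qquad0<\kappa_l\le l\kappa_1/2\quad(l\ge2).
\end{equation}
Call $\alpha$ a {\em test point} if $\Phi(\alpha)\in\pi\mathbb Z$.

\begin{lemma}\label{test}
Let $k\ge18$. Then $\Phi$ increases strictly from $k\pi/3$ to $k\pi/2$. At a test point with $0<k\delta<2\pi/3$ we have
$$k\equiv2\ ({\rm mod}\ 3),\qquad x>4/9,\qquad k\delta\ge1.23.$$
At such a point $x>0.465$ if $k\ge32$, and $x<0.465$ if $k<32$.
\end{lemma}
{\em Proof:} At both ends of the arc $q$ is real. Since $|dq/d\alpha|=2\pi|q|$, (\ref{kappa}) gives $\Phi'\ge k-1.01\cdot2\pi|q|\kappa_1>0$. From $|\Im q^l|\le l|q|^{l-1}\Im q$ we get
\begin{equation}\label{phase}
k\delta-1.01\kappa_1\Im q\le\Phi-k\pi/3\le k\delta-0.99\kappa_1\Im q .
\end{equation}
At the given test point the middle term is a positive multiple of $\pi/3$, so it equals $\pi/3$. Hence $k\equiv2$ modulo $3$, and $k\ge20$.

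At $x=4/9$ we have $\delta>0.063$ and $\Im q<0.00123$, so the left side of (\ref{phase}) exceeds $\pi/3$ for $k\ge20$. At $x=0.465$ we have $0.0399<\delta<0.04$ and $\Im q<0.00084$, so it exceeds $\pi/3$ for $k\ge32$. This proves the two lower bounds for $x$.

For $x\ge4/9$ we have $|q|>0.00359$ and $\pi\sqrt3\,\delta\le\pi-2\pi x\le\pi/9$, whence $\Im q\ge0.0191\delta$. The right side of (\ref{phase}) is then at most $0.85k\delta$, which gives $k\delta\ge1.23$. If $k<32$, then $k\le29$ and $\delta>0.04$. \epf

\section{The two conjugate terms}

In this section $k\ge18$ and $M_n=M_n(q,h)$. We divide the range of $x$ into
$$J_1=[0.465,\tfrac12],\ J_2=[\tfrac25,0.465),\ J_3=[\tfrac13,\tfrac25),\ J_4=[\tfrac14,\tfrac13),\ J_5=[\tfrac18,\tfrac14),\ J_6=[0,\tfrac18).$$

We compare $M_n$ with two kinds of integrals. The first is Gaussian:
\begin{equation}\label{gauss}
\frac1Z\int_0^\infty e^{-cw^2}\cosh nw\,dw=\lambda(c)e^{6e_n/c},\qquad
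\lambda(c)=\sqrt{\frac3{2c}}\;e^{\frac1{4c}-\frac16}.
\end{equation}
The second is Euler's beta integral. With $P=\mu N>ns+2$,
\begin{align*}
m_n&:=\frac1Z\int_0^\infty\frac{\cosh nw}{\cosh^P(w/s)}\,dw=\frac{2^{P-2}s}{Z\,\Gamma(P)}\,\Gamma\Big(\frac{P+ns}2\Big)\Gamma\Big(\frac{P-ns}2\Big),\\
m_n^*&:=\frac1Z\int_0^\infty\frac{N\sinh^2(w/s)\cosh nw}{\cosh^P(w/s)}\,dw=\frac{N(P-2+n^2s^2)}{(P-2)^2-n^2s^2}\,m_n.
\end{align*}
Both integrands decrease with $N=3s^2$, because $y^{-2}\log\cosh y$ decreases and $y^{-2}\sinh^2y$ increases with $y$. Evaluating at the smallest $N$ gives the following upper bounds:
\begin{equation}\label{beta}
\begin{array}{cc|ccccc}
\mu&N\ge&m_5&m_7&m_1^*&m_5^*&m_7^*\\\hline
0.947&37&102&17100&1.64&&\\
0.947&41&97.7&14500&&&\\
0.947&65&86&9100&&1120&266000\\
0.999&65&65&5200&&750&130000
\end{array}
\end{equation}

\begin{lemma}\label{two}
We have $|M_5|\le m_5$ and $|M_7|\le m_7$ with $\mu=0.947$. Furthermore,
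$$\Re M_1\ge a_1,\qquad\sum_{n\ge11}|q^{e_n}M_n|\le t_0,\qquad\sum_{n\ge11}n|q^{e_n}M_n|\le t_1,$$
and for $N\ge65$ also $\Re(-qM_5)\ge a_5$ and $\Re(q^2M_7)\ge a_7$, where
$$\begin{array}{c|cccccc}
&J_1&J_2&J_3&J_4&J_5&J_6\\\hline
a_1&0.991&0.979&0.979&0.979&0.958&0.958\\
a_5&0.182&0.097&0.032&-0.033&-0.107&-0.130\\
a_7&0&-0.037&-0.091&-0.066&-0.028&-0.003\\
t_0&0.056&0.040&0.021&0.017&0.011&0.019\\
t_1&0.64&0.46&0.24&0.19&0.12&0.22
\end{array}$$
\end{lemma}
{\em Proof:} Let $0\le y\le h$. Since $|q|<0.004334$ and $X<5.3$, formula (\ref{Csum}) gives
$$C_q(y)=(1+\varepsilon X)\cosh y,\qquad\varepsilon=\frac{4q+(16X+12)q^3+\cdots}{1+q+q^3+\cdots},\qquad|\varepsilon-4q|\le0.02|q|.$$

{\em Upper bounds.} For $x>1/4$, the logarithmic derivative of $-\Re q\,\sinh^2h$ with respect to $\alpha$ is
$$-2\pi x-2\pi\sin\alpha\,\tan(\pi-2\pi x)+\frac{\pi\coth h}{1+x}.$$
This is negative, as one sees from $\coth h<1.39$ and $\tan(\pi-2\pi x)\ge\pi-2\pi x$. Evaluating at $\alpha=\pi/3$, we find $-\Re\varepsilon\,\sinh^2h\le0.0189$ for $x\ge1/4$. For $x<1/4$ we have $\Re q>0$, and the same quantity is at most $0.00025$.

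Put $b=0.0191$ in the first range and $b=0.0003$ in the second. By concavity of the logarithm, $\log|1+\varepsilon X|\ge-bX/\sinh^2h$. Since $X/\log\cosh y$ increases with $y$,
\begin{equation}\label{lower}
\log|C_q(y)|\ge\Big(1-\frac b{\log\cosh h}\Big)\log\cosh y\ge\frac{\log\cosh h-b}{h^2}\,y^2.
\end{equation}
Let $\widehat M_n\ge|M_n|$ be the integral $M_n$ with $C_q$ replaced by $|C_q|$. The first inequality in (\ref{lower}) gives $|C_q(y)|\ge\cosh^\mu y$, with $\mu=0.947$ everywhere and $\mu=0.999$ on $J_5\cup J_6$. So $\widehat M_n\le m_n$ for $n=5,7$.

As $\alpha$ increases, $|q|$ decreases. On the other hand $\Re q$ increases, its derivative being $-2\pi|q|\cos(\alpha+2\pi x)$. Also $(\log\cosh h-b)/h^2$ decreases for $h\ge0.9$. Evaluation at endpoints therefore gives
$$|q|\le q_0,\qquad \Re q\le q_1,\qquad \frac{3(\log\cosh h-b)}{h^2}\ge c,\qquad \frac{q_0(4\sin2\pi x+0.02)}{0.981}\le\psi,$$
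with the following constants:
$$\begin{array}{c|cccccc}
&J_1&J_2&J_3&J_4&J_5&J_6\\\hline
10^3q_0&4.334&3.840&3.156&2.675&2.280&1.962\\
10^3q_1&-3.746&-2.552&-1.337&0&1.388&1.868\\
c&1.253&1.238&1.219&1.192&1.176&1.118\\
\psi&0.004&0.0093&0.0113&0.011&0.0094&0.0057
\end{array}$$
By (\ref{lower}) and (\ref{gauss}), $|q^{e_n}M_n|\le\lambda(c)(q_0e^{6/c})^{e_n}$. Summing over $n\ge11$ gives $t_0$ and $t_1$.

{\em Lower bounds.} From $\log|1+\varepsilon X|\le X\Re\varepsilon+|\varepsilon X|^2/2$ we get $\log|C_q(y)|\le0.501y^2$ for $x\ge1/4$. From $\log|1+\varepsilon X|\le|\varepsilon|X$ we get $\log|C_q(y)|\le0.52y^2$ for $x<1/4$. We apply (\ref{gauss}) with $c=1.503$ and $c=1.56$, respectively. For $n\le7$, the range $w>sh$ carries at most the fraction $\exp(-c(sh-\frac n{2c})^2)$ of that integral. Here $sh>3.18$, and $sh>4.22$ if $N\ge65$. It follows that
$$\widehat M_1\ge0.998\quad(x\ge\tfrac14),\qquad\widehat M_1\ge0.974\quad(x<\tfrac14),$$
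$$\widehat M_5\ge54,\quad\widehat M_7\ge2900\qquad(x\ge\tfrac14,\ N\ge65).$$

{\em Phases.} We have $|\arg C_q(y)|\le|\Im\varepsilon|X/0.981\le\psi X$. Hence $|M_n-\widehat M_n|\le\psi m_n^*$ for $n=1,5,7$, and
$$\Re M_1\ge\widehat M_1-\psi m_1^*,\qquad\Re(-qM_5)\ge-q_1\widehat M_5-q_0\psi m_5^*,$$
$$\Re(q^2M_7)\ge|q|^2(\widehat M_7\cos4\pi x-\psi m_7^*).$$
The first two inequalities give $a_1$ and $a_5$. The third gives $a_7$ on $J_1$, where $\cos4\pi x>0.9$, and on $J_2\cup J_6$, where $\cos4\pi x\ge0$. On $J_3,J_4,J_5$ we use $|q^2M_7|\le q_0^2m_7$ instead. \epf

\section{The third term}

\begin{lemma}\label{third}
Let $k\ge18$. Then
$$T=\tfrac12e^{-kH}\sum_n\Big(\frac n3\Big)(-1)^{e_n}u_nv_n,\qquad0\le v_n\le1.129\,Q^{e_n},$$
where $Q=3/4$; on $J_1$ one may take $Q=0.654$. The function $H=H(\alpha)$ satisfies
$$H\ge1.279\,\delta\quad(x\ge\tfrac49),\qquad H\ge\max(0.0807,\,0.98\,\delta)\quad(\tfrac25\le x\le\tfrac49),$$
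$$H\ge0.114\ \mbox{ on }J_3,\qquad H\ge0.156\ \mbox{ on }J_4,\qquad H\ge0.2\ \mbox{ on }J_5\cup J_6.$$
\end{lemma}
{\em Proof:} {\em The integrals.} They vanish if $h'=0$, so let $h'>0$ and $0\le y\le h'$. In (\ref{Cprod}) with nome $-p$, the factors with indices $2l$ and $2l+1$ have product at least $1$. Thus
$$C_{-p}(y)\ge\Big(1-\frac{4pX}{(1-p)^2}\Big)\cosh y.$$
The logarithmic derivative of $p\sinh^2h'$ with respect to $\alpha$ is $\pi(1+x-\coth h')/\sin^2\alpha$. It is at most $0.463$, and it is negative for $x\le4/9$. Consequently $p\sinh^2h'$ is at most $0.0048$, $0.0047$, $0.0041$ for $x$ in $[\frac49,\frac12]$, $[\frac13,\frac49]$, $[0,\frac13]$, respectively. In these ranges $p$ is at most $0.0064$, $0.012$, $0.044$. So $4p\sinh^2h'/(1-p)^2\le0.0195$ throughout. As in (\ref{lower}),
$$\log C_{-p}(y)\ge(\log\cosh h'-0.0197)\,y^2/h'^2.$$
Now put
$$c(\alpha)=\max\Big(1.257,\ \frac6{\log(3/(4p))}\Big),$$
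$$\xi(\alpha,y)=\max\Big(0,\ \frac{c(\alpha)y^2}3-\log\cosh y+0.0197\Big).$$
Then $0<C_{-p}(w/s)^{-N}\le e^{N\xi(\alpha,h')}e^{-c(\alpha)w^2}$ for $0\le w\le sh'$. We have $pe^{6/c(\alpha)}\le Q$, $\lambda(c(\alpha))<1.129$ and $N\le2.06k$. By (\ref{gauss}),
\begin{equation}\label{Mp}
0\le p^{e_n}M_n(-p,h')\le1.129\,Q^{e_n}e^{2.06k\,\xi(\alpha,h')}.
\end{equation}

{\em The prefactor.} The inequality $0\le1-\Re\zeta^l\le l^2(1-\Re\zeta)$ holds on the unit circle, and hence in the unit disc. Apply it to $\zeta=-q/p$. In $\log(K(-p)/|K(q)|)$ the terms with even $l$ are then nonpositive, and (\ref{kappa}) gives
$$\log\frac{K(-p)}{|K(q)|}\le(p+\Re q)\sum_{l\ {\rm odd}}\kappa_ll^2p^{l-1}\le8.4k(p+\Re q).$$
With (\ref{Mp}), this proves the formula for $T$, where
$$H=H_0-2.06\,\xi(\alpha,h'),\qquad H_0=\log(2-2x)-8.4(p+\Re q).$$

{\em The exponent.} We use concavity in $\alpha$. The function $p$ is convex, and $|q''|\le(4\pi^2+2\pi)|q|$. So $H_0''\le-1/(1-x)+385|q|$, which is negative by the values of $q_0$ in Section 5.

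The function $c(\alpha)$ is convex, because $6/\log(3/(4p))=6t/(\pi-t\log\frac43)$ with $t=\tan(\alpha/2)$. Hence $\xi(\alpha,y)$ is convex in $\alpha$. It is also convex in $y^2$. On an interval of $\alpha$ at whose ends $h'$ takes the values $y_1,y_2$, the function $H$ therefore has the concave minorant
$$H_0(\alpha)-2.06\max\big(\xi(\alpha,y_1),\xi(\alpha,y_2)\big).$$
Its values at the two ends are bounded below as follows:
$$\begin{array}{c|ccccc}
\mbox{range of }x&[\frac49,\frac12]&[\frac25,\frac49]&[\frac13,\frac25]&[\frac14,\frac13]&[0,\frac14]\\[2pt]\hline
\mbox{at the larger }x&0&0.0807&0.114&0.156&0.204\\
\mbox{at the smaller }x&0.0807&0.110&0.143&0.184&0.201
\end{array}$$
In the first column both $\xi$-terms vanish, and $H_0(\pi/3)=0$ exactly. Finally, $\delta<0.06305$ at $x=4/9$ and $\delta<0.1121$ at $x=2/5$. The bounds for $H$ follow by taking chords. \epf

\section{Example: the moduli up to 35}

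Integrating by parts twice, and using induction on $l$, we find
$$\varrho_l(b):=\Res\frac{\cos bz}{\sin^{2l+1}z}=\frac1{(2l)!}\prod_{j=1}^l\big((2j-1)^2-b^2\big).$$
By (\ref{theta}), (\ref{quint}) and (\ref{g}),
\begin{align*}
(q;q)_\infty R_k={}&\varrho_k(s)-\big(\varrho_k(5s)+4N\varrho_{k-1}(s)\big)q\\
&+\big(8N(N+1)\varrho_{k-2}(s)-12N\varrho_{k-1}(s)\\
&\qquad+4N\varrho_{k-1}(5s)-\varrho_k(7s)\big)q^2+O(q^3).
\end{align*}
These coefficients are rational, and $\mathcal F_k=R_k/\varrho_k(s)$. They determine $\widetilde F_k$ whenever $m\le2$. Indeed, if $\mathcal F_k/(E_4^dE_6^{d'})=1+b_1q+b_2q^2+\cdots$, then
$$\widetilde F_k(Y)=\begin{cases}Y+b_1-720,&m=1,\\ Y^2+(b_1-1440)Y+b_2-696b_1+125280,&m=2.\end{cases}$$
For $k=2,3,4,5,7$ we have $m=0$, and $k=13$ is excluded. For the other $k\le17$ the roots are as follows, each to within $1$:
\begin{equation}\label{small}
\begin{array}{c|ccccc}
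k&6&8&9&10&11\\
\mbox{root}&920&891&203&1354&805\\\hline
k&12&14&15&16&17\\
\mbox{roots}&421,\,1508&602,\,1558&168,\,1133&592,\,1563&172,\,1133
\end{array}
\end{equation}

\begin{remark}
{\em For $k=18$ the same expansion gives $2234.15\ldots$ for the sum of the three roots. This agrees with the rational number displayed in the introduction of \cite{MMO}.}
\end{remark}

\section{The general case}

It remains to control the coefficients $u_n$.

\begin{lemma}\label{un}
{\rm (A)} If $a\ge\pi/5$, then $|u_n|\le1/\sin a<1.71$ and
$$|u_5|+0.6|u_7|\le1.62,\qquad\max(u_5,0)+\tfrac34\max(u_7,0)\le1.$$
{\rm (B)} If $a<\pi/5$ and $k\ge18$, then $k\ge32$. Moreover, $(u_n)$ is a convex combination of two real sequences $(u_n')$ and $(u_n'')$ such that
$$u_1'=u_1''=1,\qquad|u_n'|\le\langle n\rangle,\qquad u_5''=5,\qquad|u_n''|\le n,$$
where $\langle n\rangle\in\{0,\dots,4\}$ is the residue of $n$ modulo $5$.
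\end{lemma}
{\em Proof:} (A) With $\gamma=\cos2a\in[-1,0.31]$ we have
$$u_5=4\gamma^2+2\gamma-1,\qquad u_7=8\gamma^3+4\gamma^2-4\gamma-1.$$
On this interval the cubics $u_5+0.6u_7$ and $u_5-0.6u_7$ have largest absolute values $1.606\ldots$ and $1.618\ldots$, attained at $\gamma=0.030\ldots$ and $\gamma=-0.452\ldots$. The other inequality follows from $u_5\le1$, $u_7<1.12$ and $u_5+u_7=2(\gamma+1)(4\gamma^2-1)<1$.

(B) For $18\le k\le31$ we have $3.4<s<4.6$, and so $a>\pi/5$. Now let $a<\pi/5$, and put $t=u_5/5\in[0,1]$. The subadditivity of $|\sin|$ gives
$$|u_n|\le\lfloor n/5\rfloor u_5+\langle n\rangle=(1-t)\langle n\rangle+tn.$$
So we can write $u_n=(1-t)u_n'+tu_n''$ as required. \epf

\begin{lemma}\label{dom}
Let $k\ge18$. Then $S>0$ at $\alpha=\pi/3$, and $\Re S>|T|$ at every test point $\alpha>\pi/3$.
\end{lemma}
{\em Proof:} By Lemmas \ref{test} and \ref{third}, at every test point $\alpha>\pi/3$ we have
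$$kH\ge\min\big(1.279\cdot1.23,\ 0.98\cdot\tfrac{2\pi}3,\ 18\cdot0.114\big),$$
and hence
\begin{equation}\label{decay}
e^{-kH}<0.208.
\end{equation}

{\em Case $a\ge\pi/5$.} At such a test point, Lemma \ref{test} gives $|q|\le0.0036$ if $N=37$ or $39$, and $|q|\le0.00384$ if $41\le N\le63$. For $N\ge65$ we use $|q|\le0.004334$. In all three cases (\ref{beta}) gives
$$|qM_5|\le0.376,\qquad|q^2M_7|\le0.6\cdot0.376.$$
By Lemmas \ref{two} and \ref{un}, on each of the six intervals
$$\Re S\ge a_1-1.62\cdot0.376-1.71\,t_0>0.28.$$
At $\alpha=\pi/3$ the first row of (\ref{beta}) gives the same inequalities with $0.536$ in place of $0.376$. So $S\ge0.991-1.62\cdot0.536-1.71\cdot0.056>0$ there.

The sum in Lemma \ref{third} begins with $v_1+u_5v_5+u_7v_7$, and $\sum_{n\ge11}(3/4)^{e_n}<0.42$. We bound this sum, divided by $1.129$, on both sides. If $a\le2\pi/7$, then $u_5,u_7\le0$, and it is at most $1+1.71\cdot0.42$. If $a\ge2\pi/7$, then $|u_n|<1.28$, and it is at most $1+\frac34+1.28\cdot0.42<2.29$. In either case it is at least
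$$-\tfrac{15}{16}\cdot1.62-1.71\cdot0.42>-2.29.$$
By (\ref{decay}), $|T|\le0.104\cdot1.129\cdot2.29<0.27$.

{\em Case $a<\pi/5$.} Here $N\ge65$. With $M_n$ and $v_n$ held fixed, $\Re S-|T|$ is a concave function of the sequence $(u_n)$. It therefore suffices to treat $(u_n')$ and $(u_n'')$.

For $(u_n')$ we have $u_5'=0$ and $|q^2M_7|<0.171$. Hence
$$\Re S\ge a_1-2\cdot0.171-4t_0>0.39,$$
$$|T|\le0.104\cdot1.129\sum_n\langle n\rangle(3/4)^{e_n}<0.35.$$

For $(u_n'')$ we have $\Re S\ge a_1+5a_5+7a_7-t_1$, provided $u_7''\ge0$. We can arrange this proviso. Since $u_7-u_5=2\cos6a$, we may take $u_7'=2\cos6a$ and $u_7''=5+2\cos6a$ in Lemma \ref{un}.

The number $1.129\sum_nnQ^{e_n}$ is less than $10.6$ for $Q=0.654$, and less than $15.7$ for $Q=3/4$. On $J_1$ we use the first value and (\ref{decay}). On the other intervals we use the second value and $k\ge32$. On $J_2$, Lemma \ref{test} gives $k\delta\ge2\pi/3$, so that $kH\ge\min(1.279\cdot\frac{2\pi}3,\,32\cdot0.0807)>2.58$. We obtain
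$$\begin{array}{c|cccccc}
&J_1&J_2&J_3&J_4&J_5&J_6\\\hline
\Re S\ge&1.26&0.74&0.26&0.16&0.10&0.06\\
|T|\le&1.11&0.60&0.21&0.06&0.02&0.02
\end{array}$$
In this case the lower bounds for $\Re S$ hold on the whole arc, so $S>0$ at $\alpha=\pi/3$ as well. \epf

We can now locate the zeros.

\begin{theorem}\label{main}
Let $k\ge2$ be an integer not of the form $6t^2-6t+1$. Then all roots of $\widetilde F_k$ are simple and lie in $(0,1728)$. In particular, all zeros of $\mathcal D(1,\dots,k)$ in the standard fundamental domain of $SL_2(\mathbb Z)$ lie on $|\tau|=1$.

For $\pi/3\le\alpha\le\pi/2$, the number of zeros on the arc from $e^{\pi i/3}$ to $\tau=e^{i\alpha}$ is
$$\frac k\pi\Big(\alpha-\frac\pi3+4\arg\sum_{n\in\mathbb Z}(-1)^nq^{n^2}\Big)+O(1),$$
with an absolute implied constant.
\end{theorem}
{\em Proof:} For $k\le17$ see (\ref{small}). Let $k\ge18$. The interval $[k/3,k/2]$ contains exactly $m+1$ integers $\nu$. By Lemma \ref{test}, each determines one test point $\alpha_\nu$ with $\Phi(\alpha_\nu)=\nu\pi$.

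Consider the real continuous function $G=\Re(e^{i\Phi}S)+(-1)^kT$. If $\alpha_\nu>\pi/3$, then $G(\alpha_\nu)$ has sign $(-1)^\nu$ by Lemma \ref{dom}. If $\alpha_\nu=\pi/3$, then $k=3\nu$, $q=-p$ and $h=h'$. So $T=S/2$, and $G(\alpha_\nu)=\frac32(-1)^\nu S$ again has sign $(-1)^\nu$.

By Lemma \ref{hex}, $R_k$ thus vanishes strictly between any two consecutive test points. This gives $m$ distinct zeros on the open arc. There $\Delta E_4E_6\ne0$, and $j$ maps the open arc bijectively onto $(0,1728)$. Since $\widetilde F_k$ has degree $m$, we have found all its roots, and they are simple. The assertion about $\mathcal D(1,\dots,k)$ follows because $\Pi_k$ has no zeros.

In particular, there is exactly one zero between consecutive test points, and there are no others on the open arc. So the number of zeros up to $e^{i\alpha}$ is $\Phi(\alpha)/\pi-k/3+O(1)$. Gauss's identity $\prod_{n\ge1}\frac{1-q^n}{1+q^n}=\sum_{n\in\mathbb Z}(-1)^nq^{n^2}$ gives
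$$\Phi=k\alpha+4k\arg\sum_{n\in\mathbb Z}(-1)^nq^{n^2}+O(1),$$
which completes the proof. \epf

\section{Future work}

\noindent(a) Milas \cite{M3} made a parallel conjecture for the characters of $\widehat{\mathfrak{sl}}_2$ at positive integral level. Odd theta functions of even order should lead to an analogue of Lemma \ref{hex} there. We have not carried out the estimates.

\noindent(b) According to \cite{M3}, the analogue of Theorem \ref{main} fails for the $(3,7)$ minimal model but appears to hold for the unitary models. It remains to determine for which minimal models it is true.

\end{document}
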